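\documentclass[reqno, 12pt]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\fr}{\mathfrak}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\odd}{{\rm odd}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Real hypersurfaces with isometric Reeb flow]{Real hypersurfaces with isometric Reeb flow in homogeneous K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify real hypersurfaces with isometric Reeb flow in all simply connected homogeneous K\"ahler manifolds. In an irreducible space of complex dimension at least two, such a hypersurface is an open part of a horosphere or of a tube around a totally geodesic complex submanifold. If the space is compact, it must be symmetric. If it is noncompact, the hypersurfaces are determined by explicit conditions on its root data. As a consequence, every homogeneous bounded domain contains such hypersurfaces, and there are complete ones which are not homogeneous.
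\end{abstract}

\maketitle

\section{Introduction}

Consider a K\"ahler manifold $\bar M$ with complex structure $J$ and a real hypersurface $M \subset \bar M$ with unit normal $N$. The tangent field $\xi = -JN$ is the Reeb vector field of $M$, and $M$ has isometric Reeb flow if $\xi$ is a Killing field for the induced metric. Berndt and Suh \cite{BS2} proposed to classify such hypersurfaces in homogeneous K\"ahler manifolds. In this paper we carry out the classification, with no assumption on the completeness of $M$ or on the isometry group of $\bar M$.

The published classifications concern symmetric spaces. Okumura \cite{O} treated $\CC P^m$. Berndt and Suh treated the complex two-plane Grassmannians \cite{BS1}, the complex quadrics \cite{BS2}, and finally all irreducible Hermitian symmetric spaces of compact type \cite{BS3}. On the noncompact side, Montiel and Romero \cite{MR} treated $\CC H^m$, and Suh treated the duals of the two-plane Grassmannians \cite{S1} and of the quadrics \cite{S2}. These proofs depend on the curvature tensor being parallel. A general homogeneous K\"ahler manifold is not symmetric or Einstein, and its isometry group may be solvable. The homogeneous bounded domains alone come in continuous families.

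By the theorem of Dorfmeister and Nakajima \cite{DN}, a homogeneous K\"ahler manifold fibres over a homogeneous bounded domain $D$. Suppose that the manifold is irreducible, noncompact and not flat. Then $D$ has rank $r \geq 1$, and the theory of normal $j$-algebras provides distinguished Killing potentials $E_1,\ldots,E_r$, metric parameters $s_1,\ldots,s_r > 0$ and root multiplicities $n_{jk}$, $j<k$ (see Section 2). We call an index $k$ \emph{admissible} if
\begin{itemize}
\item[(a)] $E_k$ is constant on the fibres over $D$,
\item[(b)] $s_j = s_k$ whenever $j<k$ and $n_{jk}>0$,
\item[(c)] $n_{jl} = n_{jk}$ whenever $j<l<k$ and $n_{jk}, n_{lk}>0$.
\end{itemize}
Our main result is the following.

\begin{thm} \label{main}
Let $M$ be a connected real hypersurface in a simply connected homogeneous K\"ahler manifold $\bar M$. The Reeb flow on $M$ is isometric if and only if $\bar M$ is a K\"ahler product $\bar M_1 \times \bar M_2$, where $\bar M_2$ may be a point, and $M$ is locally congruent to $M_1 \times \bar M_2$ for one of the following hypersurfaces $M_1 \subset \bar M_1$:
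\begin{enumerate}
\item an arbitrary curve in a surface of constant curvature;
\item a round sphere in $\CC^m$;
\item a tube around one of the totally geodesic submanifolds $\CC P^k \subset \CC P^m$, $G_k(\CC^m) \subset G_k(\CC^{m+1})$, $\CC P^k \subset Q^{2k}$ or $SO_{2m-2}/U_{m-1} \subset SO_{2m}/U_m$;
\item a horosphere $\{E_k = {\rm const}\}$, where $\bar M_1$ is irreducible, noncompact and not flat, and $k$ is admissible;
\item a tube of the first or second kind belonging to an admissible index of such a space, as described in Proposition \ref{examples};
\item the hypersurface $\{A_+ + A_- = 0\}$ in $\bar M_1 = \bar M_+ \times \bar M_-$, where $A_\pm$ are Killing potentials on $\bar M_\pm$ with
\[ |\grad A_\pm|^2 = \mp cA_\pm^2 + b_\pm, \qquad c>0, \quad b_+ + b_- > 0. \]
Here the regular level sets of $A_+$ are circles in $S^2$ or hypersurfaces as in {\rm (3)}, and those of $A_-$ are curves of constant curvature in the hyperbolic plane or hypersurfaces as in {\rm (4)} or {\rm (5)}.
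\end{enumerate}
In cases {\rm (2)--(6)} the whole of $M$ is an open part of one such hypersurface.
\end{thm}

The cases may overlap. Other homogeneous K\"ahler manifolds are handled by passing to the universal covering. For irreducible spaces we get:

\begin{cor}
Let $\bar M$ be a simply connected irreducible homogeneous K\"ahler manifold of complex dimension at least two. It contains a real hypersurface with isometric Reeb flow if and only if it is one of the symmetric spaces in {\rm (3)}, or it is noncompact and has an admissible index. The Reeb vector field of such a hypersurface is the restriction of a Killing field of $\bar M$.
\end{cor}

Thus there are no such hypersurfaces in irreducible nonsymmetric flag manifolds, nor in the Siegel--Jacobi spaces, where (a) fails for every index. On the other hand, if $\bar M = D$, the index $1$ is always admissible.

\begin{cor}
Every homogeneous bounded domain, equipped with any homogeneous K\"ahler metric, contains a complete real hypersurface with isometric Reeb flow.
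\end{cor}

In the spaces studied in \cite{BS2,BS3}, a complete hypersurface with isometric Reeb flow is homogeneous. This does not persist.

\begin{cor} \label{inhom}
There is an irreducible homogeneous K\"ahler manifold of complex dimension four which contains a complete real hypersurface with isometric Reeb flow and nonconstant mean curvature.
\end{cor}

The paper is arranged as follows. Section 2 recalls the structure of homogeneous K\"ahler manifolds and derives the root decomposition of the full algebra of Killing potentials. In Section 3 we construct totally geodesic discs along which part of the curvature tensor is that of a complex space form. This identity takes the place of the explicit curvature tensor of a symmetric space. Section 4 describes the horospheres and tubes. In Section 5 we use the Codazzi equation to show that a single function obstructs the extension of $\xi$ to a Killing field of $\bar M$. In Section 6 we prove that this function vanishes except in case (1), and that on an irreducible space the resulting potential $A$ satisfies an equation $|\grad A|^2 = Q(A)$ with $Q$ of degree at most two. In Section 7 we solve this equation and prove Theorem \ref{main}. For compact symmetric spaces we rely on the classification in \cite{BS3}.

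\section{Homogeneous K\"ahler manifolds}

Let $\bar M$ be a simply connected homogeneous K\"ahler manifold with metric $g$, connection $\nabla$ and curvature $R(X,Y) = [\nabla_X,\nabla_Y] - \nabla_{[X,Y]}$. Let $G$ be the identity component of its group of holomorphic isometries. We regard the tangent spaces as complex vector spaces with the Hermitian product $\langle X,Y\rangle = g(X,Y) + ig(X,JY)$. We write $R(X,Y) = \cR(X,Y) - \cR(Y,X)$, where $\cR(X,Y)$ is complex linear in $X$ and antilinear in $Y$, and put
\[ \cR(X,Z;Y,W) = \langle \cR(X,Y)Z,W\rangle . \]
This is a Hermitian form on the symmetric square of the tangent space. The holomorphic sectional curvature of a unit vector $X$ is $2\cR(X,X;X,X)$.

A \emph{Killing potential} is a real function $A$ such that $X_A = J\grad A$ is a Killing field. Then $X_A$ is holomorphic and $\Hess A$ is Hermitian. The Killing potentials form a finite-dimensional Lie algebra $\fr g$ with bracket $[A,B] = X_AB = g(JX_A,X_B)$, and $e^{\ad A}B = B \circ \exp X_A$. Killing fields satisfy $\nabla_Y\nabla X = R(Y,X)$. With $v = \grad A$ it follows that the anti-Hermitian parts of the Hessians of $|v|^2$ and $A^2$ are
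\begin{equation} \label{hess}
Y \mapsto -2\re \cR(Y,Y;v,v) \qquad {\rm and} \qquad Y \mapsto \re \langle Y,v\rangle^2 .
\end{equation}

We call a nonconstant Killing potential \emph{quadratic} if $|\grad A|^2 = Q(A)$ for a polynomial $Q(t) = -ct^2 + \ldots$ of degree at most two. The regular level sets of a quadratic potential have isometric Reeb flow. On a surface of constant curvature $c$, every nonconstant Killing potential is quadratic with this $c$. The computation in the next proof is standard for potentials with geodesic gradient; compare \cite{DP}.

\begin{lm} \label{convex}
Let $A$ be quadratic and suppose that $Q>0$ on $[A(p),\infty)$. Then $\Hess A \geq 0$ on $(\CC X_A)^\perp$ at $p$. In particular, a holomorphic Killing field of constant length is parallel.
\end{lm}

\begin{proof}
The flow of $v = \grad A$ is holomorphic and permutes the level sets of $A$. It therefore preserves $(\CC v)^\perp$ and the form $\theta = g(X_A,\cdot)/Q(A)$. Let $Y \perp \CC v$ be a flow-invariant field along the flow line through $p$. The K\"ahler form satisfies $\omega(v,\cdot) = Q(A)\theta$, so $v|Y|^2 = Q(A)\,d\theta(Y,JY)$, and the last factor is constant. Hence $|Y|^2$ is an affine function of $A$. By completeness, $A$ takes all values in $[A(p),\infty)$ on the flow line. Thus $2\Hess A(Y,Y) = v|Y|^2 \geq 0$. If $Q$ is constant, then $\nabla_vv = 0$, and we apply the result to $A$ and $-A$.
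\end{proof}

We will use the solution of the fundamental conjecture in the form in which it is proved in \cite{DN}; see also the outline in \cite{AHK}.

\begin{thm}[Dorfmeister, Nakajima]
There is a holomorphic fibre bundle $\pi : \bar M \to D$ over a homogeneous bounded domain whose fibres are K\"ahler products $\CC^n \times F$ with a flag manifold $F$. As a complex manifold, $\bar M = D \times \CC^n \times F$. Some transitive Lie algebra of holomorphic Killing fields is the semidirect sum of an abelian ideal, which acts on each fibre by the translations of $\CC^n$, and a subalgebra which is orthogonal to this ideal at a point $o$. The subalgebra contains a split solvable algebra $\fr s$ which acts simply transitively on $D$.
\end{thm}

\emph{From here until the end of Section 4 we assume that $\bar M$ is irreducible, noncompact and not flat.} Then $D$ is not a point, and by Lemma \ref{convex} the centre of $\fr g$ consists of the constants. Since the isotropy groups are compact, a nonconstant $\ad$-nilpotent element of $\fr g$ has no critical point.

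The group $G$ permutes the fibres of $\pi$ and the flag manifolds in them. A Killing field tangent to the fibres is determined by its restriction to one fibre. So the abelian ideal consists of all Killing fields which translate each fibre, and its potentials form a nilpotent ideal $\fr f$ of $\fr g$. From now on $F$ is the flag manifold through $o$, and $\fr k \subset \fr g$ is its stabilizer, which is compact modulo constants.

To $B+iC \in \fr g_\CC$ we attach the holomorphic field $X_B + JX_C$. The elements whose field vanishes at $p$ form a subalgebra $\fr p_p$. We have $T_p\bar M = \fr g_\CC/\fr p_p$ and $\fr g_\CC = \fr p_p + \bar{\fr p}_p$, and the functions in $[\fr p_p,\fr p_p]$ vanish at $p$. By Borel's fixed point theorem, the fields in $\fr s_\CC$ which are tangent to $F$ have a common zero on $F$. We take this zero as $o$. Then the orbit of $\fr s$ through $o$ is complex, and $\fr s$ is a normal $j$-algebra.

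By \cite{PS} there is an abelian subalgebra $\fr a$ with a basis $H_1,\ldots,H_r$ and dual basis $\ep_1,\ldots,\ep_r$ for which $\fr s$ has the root decomposition
\[
\fr s = \fr a \oplus \bigoplus_k \RR E_k \oplus \bigoplus_k \fr s_{\ep_k/2} \oplus \bigoplus_{j<k} \big(\fr s_{(\ep_j-\ep_k)/2} \oplus \fr s_{(\ep_j+\ep_k)/2}\big), \qquad \fr s_{\ep_k} = \RR E_k .
\]
The complex structure at $o$ satisfies $JH_k = E_k$, and $JY = [Y,E_k]$ maps $\fr s_{(\ep_j-\ep_k)/2}$ onto $\fr s_{(\ep_j+\ep_k)/2}$. It preserves each $\fr s_{\ep_k/2}$. On the sum of these spaces it commutes with $\ad \fr s_{(\ep_j-\ep_k)/2}$ and satisfies $[JY,JY'] = [Y,Y']$. We represent root vectors by the potentials which are eigenvectors, normalize $H_k(o) = 0$, and put
\[
s_k = E_k(o), \qquad n_{jk} = \dim \fr s_{(\ep_j+\ep_k)/2}, \qquad Z_k = H_k + iE_k \in \fr p_o .
\]
The $Z_k$ commute, and $\ad Z_k = e^{-i\ad E}\circ \ad H_k \circ e^{i\ad E}$ for $E = E_k$ and for $E = \sum_j E_j$.

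\begin{lm} \label{poly}
Suppose that $Z_k \in \fr p_p$. An automorphism of $\fr g$ which is a polynomial in $\ad H_k$ and fixes $E_k$ is induced by a holomorphic isometry fixing $p$. A derivation of $\fr g$ which is a polynomial in $\ad H_k$ and annihilates $E_k$ is induced by an element of $\fr g$ with a critical point at $p$.
\end{lm}

\begin{proof}
The automorphism commutes with $\ad E_k$, so it is the same polynomial in $\ad Z_k$, and this polynomial has constant term $1$. Hence it preserves $\fr p_p$ and the values at $p$ of the functions in $\fr p_p$. Being real, it does the same for $\bar{\fr p}_p$. It therefore preserves the isotropy algebra, the complex structure and the K\"ahler form at $p$, and integrates to an isometry of the simply connected space $\bar M$. For a derivation we apply this to the one-parameter group that it generates.
\end{proof}

We apply the lemma at $o$ to the sum of the elliptic and nilpotent parts of $\ad H_k$ and subtract the resulting element from $H_k$. These elements commute with $\fr s$ and with each other, so nothing above is changed. We may thus assume that $\ad \fr a$ is diagonalizable on $\fr g$ with real weights. Then all elements of $\fr r = \fr s + \fr f$ have real eigenvalues on $\fr g$. By the structure theory of split solvable K\"ahler algebras \cite{GPV}, the weights on $\fr f$ are among $0$ and $\pm\ep_k/2$, and $JY = [Y,E_k]$ maps $\fr f_{-\ep_k/2}$ onto $\fr f_{\ep_k/2}$.

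Consequently the joint weights of the $Z_k$ on $T_{\pi(o)}D$ are among $\ep_k$, $\ep_k/2$ and $(\ep_j+\ep_k)/2$, and those on $\CC^n$ are among $0$ and $\ep_k/2$. In particular:
\begin{equation} \label{vertical}
\mbox{a vector in $T_o\bar M$ annihilated by all $Z_k$ is tangent to the fibre of $\pi$.}
\end{equation}

We denote the root spaces of $\fr g$ by $\fr g_\beta$ and the $t$-eigenspace of $\ad H_k$ by $\fr g^k_t$. We put $\fr g^k_\odd = \fr g^k_{-1/2} \oplus \fr g^k_{1/2}$ and $\fr d_k = \RR H_k \oplus \fr g_{\ep_k} \oplus \fr g_{-\ep_k}$, and write $\fr z_k$ for the centralizer of $\fr d_k$.

\begin{lm} \label{roots}
For each root $\beta$, the Killing form embeds $\fr g_\beta/\fr r_\beta$ into the dual of $\fr s_{-\beta}$. Modulo constants, $\fr d_k$ is either $\RR H_k \oplus \RR E_k$ or is isomorphic to $\fr{sl}_2(\RR)$, and $\fr g = \fr d_k \oplus \fr z_k \oplus \fr g^k_\odd$.
\end{lm}

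\begin{proof}
We have $\fr g = \fr r + \fr k$. The Killing form is nonnegative on $\fr r$, is negative definite on $\fr k$ modulo constants, and has $\fr f$ in its kernel. If $Y \in \fr g_\beta$ is orthogonal to $\fr s_{-\beta}$, then $Y$ is isotropic and orthogonal to $\fr r$. Writing $Y = Y'+Y''$ with $Y' \in \fr r$ and $Y'' \in \fr k$, we see that the form takes the same value on $Y'$ and $Y''$. So $Y \in \fr r$, which proves the first statement. It follows that all roots are among $\pm\ep_k$, $\pm\ep_k/2$, $(\pm\ep_j\pm\ep_k)/2$, that $\fr g_{\ep_k} = \RR E_k$, and that $\dim \fr g_{-\ep_k} \leq 1$.

If $0 \neq E^- \in \fr g_{-\ep_k}$, then $H' = [E_k,E^-]$ pairs nontrivially with $H_k$. So $H'$ is not nilpotent and cannot commute with $E_k$. Thus $E_k,H',E^-$ span $\fr{sl}_2(\RR)$, and we may assume $[H',E_k] = E_k$. The element $H'-H_k$ is diagonalizable over $\RR$ and commutes with all $H_j$ and $E_j$. By (\ref{vertical}) it lies in $\fr f + \fr k$, whose elements have imaginary eigenvalues. Hence it is central and therefore constant. Finally, $\fr z_k$ is the centralizer of $E_k$ in $\fr g^k_0$, which is complementary to $\RR H_k$.
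\end{proof}

The ideal generated by $H_k$ is therefore
\[ \fr i_k = \fr d_k + \fr g^k_\odd + [\fr g^k_\odd,\fr g^k_\odd]. \]

\section{Totally geodesic discs}

We call a point $p \in F$ \emph{special} if all $Z_j$ lie in $\fr p_p$. The point $o$ is special. By Lemma \ref{poly}, the automorphism which is $-1$ on $\fr g^k_\odd$ and $1$ on $\fr d_k \oplus \fr z_k$ is induced by an isometry $\sigma_k$ fixing the special point $p$.

The fixed component of $\sigma_k$ through $p$ is totally geodesic, and $\fr d_k \oplus \fr z_k$ acts transitively on it. The orbits of the two commuting summands are orthogonal for the K\"ahler form. Hence the orbit $\Delta$ of $\fr d_k$ through $p$ has even dimension, and so it is a complex curve. The two distributions are thus orthogonal and holomorphic, and an orthogonal holomorphic splitting of the tangent bundle of a K\"ahler manifold is parallel. So the fixed component is locally the K\"ahler product of the disc $\Delta$ and the orbit $\bar M'$ of $\fr z_k$. We get an orthogonal decomposition
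\[ T_p\bar M = \CC e \oplus T^\odd \oplus T^0, \]
where $e$ is a unit vector tangent to $\Delta$, $T^\odd$ consists of the values of $\fr g^k_\odd$, and $T^0 = T_p\bar M'$. We put $\cE = \CC e \oplus T^\odd$. The eigenvalues of $Z_k$ on the three summands are $1$, $\pm 1/2$ and $0$.

For $p = o$ we denote the disc by $\Delta_k$. It is the upper half-plane with metric $s_k(dx^2+dy^2)/y^2$ and $o = i$. On it $E_k = s_k/y$ and $H_k = -s_kx/y$. If $\fr g_{-\ep_k} \neq 0$, then $\fr d_k$ also contains an element $\rho_k$ which restricts to $s_k(1+x^2+y^2)/2y$.

We call a special point \emph{$k$-positive} if $-1/2$ is not an eigenvalue of $Z_k$ on its tangent space. Such points exist. Indeed, let $\fr q \subset \fr g_\CC$ be the stabilizer of $F$, and order the joint weights of the $Z_j$ lexicographically, beginning with the index $k$. The $Z_j$ and the negative weight spaces of $\fr q$ span a solvable algebra, which has a common zero $p$ on $F$. Then $T_pF = \fr q/\fr p_p$ has no negative weights, and neither has $\fr g_\CC/\fr q$. If $n_{jk} = 0$, no root involves both $\ep_j$ and $\ep_k$. In this case an ordering which begins with $k,j$ gives a point which is both $k$-positive and $j$-positive.

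\begin{lm} \label{curv}
Let $p$ be $k$-positive and put $c = -1/E_k(p)$. Then $c<0$, and for $Y \in \cE$ and all $W,W'$ we have
\begin{equation} \label{spaceform}
\cR(e,Y;W,W') = \frac c4\big(\langle e,W\rangle\langle Y,W'\rangle + \langle e,W'\rangle\langle Y,W\rangle\big).
\end{equation}
For $Y \in T^0$, the number $\cR(e,Y;W,W')$ depends only on the $T^\odd$-components of $W$ and $W'$.
\end{lm}

\begin{proof}
Let $V = X_{H_k} + JX_{E_k}$, and let $\Lambda$ be the Hermitian endomorphism with eigenvalues $1,1/2,0$ on $\CC e, T^\odd, T^0$. At $p$ we have $V = 0$ and $\nabla V = -\Lambda$. Since derivatives of Killing fields are skew-Hermitian, $\nabla X_{H_k} = 0$ and $\nabla X_{E_k} = J\Lambda$ at $p$. Differentiating $[X_{H_k},X_{E_k}] = X_{E_k}$ gives $R(X_{H_k},X_{E_k}) = J\Lambda$. As $E_k(p) = |X_{H_k}|^2 > 0$, this means
\[ \cR(e,e) = \frac c2\Lambda . \]
Now let $W,W'$ be eigenvectors of $\Lambda$ with eigenvalues $d,d'$. Then $W'$ is the value of a holomorphic field $V'$ from $\fr g_\CC$ with $[V,V'] = d'V'$. Differentiating this equation at $p$ gives
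\[ 2\cR(W,X_{H_k})W' = \nabla^2_{W,W'}V = (\Lambda - d - d')\nabla_WV'. \]
Hence $\cR(W,W';e,Y) = 0$ if $Y$ has eigenvalue $d+d'$. This covers the cases $Y = e$, $W,W' \in T^\odd$ and $Y,W' \in T^\odd$, $W \in T^0$. Components with an odd number of arguments in $T^\odd$ vanish by $\sigma_k$-invariance. Components with no argument in $T^\odd$ are those of the product $\Delta \times \bar M'$. The only remaining component of (\ref{spaceform}) is given by $\cR(e,e)$.
\end{proof}

\begin{lm} \label{transitive}
The ideal $\fr i = \fr i_1 + \ldots + \fr i_r$ acts transitively on $\bar M$.
\end{lm}

\begin{proof}
We work modulo constants. Clearly $\fr s \subset \fr i$. An element of $\fr f$ which commutes with $\fr i$ has a field of constant length and so is trivial by Lemma \ref{convex}. The bracket induces a $\fr g$-invariant symplectic form on $\fr f$, and therefore $[\fr i,\fr f] = \fr f$. Thus $\fr i = \fr r + \fr k'$ with an ideal $\fr k'$ of $\fr k$. We have $F = F' \times F''$, where $\fr k'$ acts transitively on $F'$ and trivially on $F''$. So the orbits of $\fr i$ are complex and form a holomorphic foliation.

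The normal space of this foliation at $o$ lies in $T^0$ for every $k$. By (\ref{vertical}) it is tangent to the fibre. As it is orthogonal to $\CC^n$ and $F'$, it equals $T_oF''$. The normal distribution is therefore the distribution $TF''$ on $D \times \CC^n \times F' \times F''$, which is holomorphic. So both distributions are parallel, and $F''$ is a point by irreducibility.
\end{proof}

\section{Horospheres and tubes}

For $B,C \in \fr g$ we write $(B,C) = g(X_B,X_C)(o)$ and $|B|^2 = (B,B)$. On $\fr s$ we have $[B,C](o) = (JB,C)$, and $|E_k|^2 = s_k$. By $\sigma_k$-invariance, a root vector vanishes at $o$ as a function unless its root is some $\pm\ep_k$. Moreover, the root spaces of $\fr s$ are mutually orthogonal and orthogonal to $\fr a$.

We call a Killing potential $A$ \emph{basic} if it is constant on the fibres of $\pi$. The basic potentials form an ideal. If $A$ is basic, then $|\grad A|^2 = -(JX_A)A$ is also constant on the fibres, because $X_A$ is projectable. So the equation $|\grad A|^2 = Q(A)$ holds if and only if $|B|^2 = Q(B(o))$ for all $B$ near $A$ in the orbit of $A$ under $\exp \fr s$.

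\begin{lm} \label{rankone}
Let $\fr w = \bigoplus \fr w_j$ be either $\bigoplus_{j<k}\fr s_{(\ep_j-\ep_k)/2}$, or a sum of complex subspaces $\fr w_j \subset \fr s_{\ep_j/2}$ which is invariant under all $\fr s_{(\ep_j-\ep_l)/2}$. Then
\begin{equation} \label{isom}
|[T,Y_l]|^2 = \frac{|T|^2|Y_l|^2}{2s_l} \qquad (T \in \fr s_{(\ep_j-\ep_l)/2},\ Y_l \in \fr w_l).
\end{equation}
The identity $s|[Y,JY]|^2 = |Y|^4$ holds on $\fr w$ if and only if $s_j = s$ whenever $\fr w_j \neq 0$, and $\dim \fr w_j = n_{jl}$ whenever $j<l$ and $\fr w_j,\fr w_l \neq 0$.
\end{lm}

\begin{proof}
We have $[Y_l,JY_l] = |Y_l|^2E_l/s_l$ and $J[T,Y_l] = [T,JY_l]$, and $(\ad T)^2$ annihilates $Y_l$ and $JY_l$. Applying $(\ad T)^2$ to the first equation and evaluating at $o$ gives (\ref{isom}). Next, $[Y_j,JY_l] = [Y_l,JY_j]$, so
\[ |[Y,JY]|^2 = \sum_j \frac{|Y_j|^4}{s_j} + 4\sum_{j<l}|[Y_j,JY_l]|^2 . \]
Since $[T,Y_j] = 0$, the Jacobi identity gives $(JT,[Y_j,JY_l]) = (Y_j,[T,Y_l])$. Thus $Y_j \mapsto [Y_j,JY_l]$ is adjoint to the homothety $JT \mapsto [T,Y_l]$. For $Y_l \neq 0$ we get $4|[Y_j,JY_l]|^2 \leq 2|Y_j|^2|Y_l|^2/s_l$, with equality for all $Y_j$ exactly when the homothety is onto $\fr w_j$.
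\end{proof}

Let $\fr m$ be the set of elements of $\fr g_0$ with a critical point at $o$. By Lemma \ref{roots}, each root space $\fr s_\beta$ is the orthogonal complement of $\fr f_\beta$ in $\fr g_\beta$. Hence $\fr m$ acts on $\fr s$ by skew-symmetric derivations which commute with $J$.

\begin{prop} \label{examples}
A basic $E_k$ satisfies $s|\grad E_k|^2 = E_k^2$ if and only if $k$ is admissible and $s = s_k$. In that case we also have
\[ s|\grad A|^2 = A^2 - s^2 \]
for every basic potential $A$ of one of the following two kinds.
\begin{itemize}
\item[(I)] $A \in \fr m$ and $A(o) = s$. There are subspaces $\fr w_j \subset \fr s_{\ep_j/2}$, $j \leq k$, with $\fr w_k \neq 0$ and $\dim \fr w_j = n_{jk}$ for $j<k$, such that $\ad A = -J$ on their sum and $\ad A = 0$ on its orthogonal complement in $\fr s$.
\item[(II)] $\fr g_{-\ep_k} \neq 0$, $n_{kl} = 0$ for $l>k$, and $A = \rho_k + A'$ with $A' \in \fr m$ and $A'(o) = 0$. Moreover, $(2\ad A')^2 = -1$ on $\fr s \cap \fr g^k_\odd$ and $\ad A' = 0$ on the other root spaces of $\fr s$.
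\end{itemize}
\end{prop}

The function $\sqrt s\log E_k$ then has unit gradient. We call its level sets \emph{horospheres}, as they are in $\CC H^m$. In (I) and (II) we have $A = s\cosh(\delta/\sqrt s)$, where $\delta$ is the distance from the zero set of $X_A$, which is a totally geodesic complex submanifold. We call the regular level sets \emph{tubes of the first} and \emph{second kind}.

\begin{proof}
Put $\fr w = \bigoplus_{j<k}\fr s_{(\ep_j-\ep_k)/2}$. Up to positive factors, the orbit of $E_k$ under $\exp\fr s$ consists near $E_k$ of the elements
\[ e^{\ad Y}E_k = E_k + JY + \tfrac12[Y,JY], \qquad Y \in \fr w . \]
Their value at $o$ is $s_k + \frac12|Y|^2$, and their squared norm is $s_k + |Y|^2 + \frac14|[Y,JY]|^2$. The first statement now follows from Lemma \ref{rankone}.

In (I) the orbit of $A$ consists near $A$ of the elements $A + JY + \frac12[Y,JY]$ with $Y \in \bigoplus\fr w_j$. Their value at $o$ is $s + \frac12|Y|^2$, and their squared norm is $|Y|^2 + \frac14|[Y,JY]|^2$. So the equation for $A$ is again equivalent to the identity in Lemma \ref{rankone}.

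In (II) we extend everything complex bilinearly. The element $\rho_k$ is conjugate to $iH_k$ under the complex group of $\fr d_k$. So $A$ is conjugate to $iC$, where $C = H_k + m$ and $m = -iA'$, and $C$ is basic. It suffices to prove $s(B,B) = B(o)^2 + s^2$ on the orbit of $C$ under $\exp\fr s_\CC$.

The eigenvalues of $\ad C$ on $\fr s_\CC$ are $0$ and $\pm1$. So we may take $B = e^{\ad x}e^{\ad y}C$ with $[C,x] = x$ and $[C,y] = -y$. Here $y \in \fr w_\CC$ and $x = tE_k + u + w$ with $u \in (\fr s_{\ep_k/2})_\CC$ and $w \in J\fr w_\CC$. The eigenvalue of $\ad m$ is $-1/2$ on $y$ and $1/2$ on $u$ and $w$. We have $[x,[x,y]] = [u,[u,y]]$, and this element commutes with $y$. After replacing $w$ by $w - \frac12[u,[u,y]]$ we obtain
\[ B = C + y - tE_k - u + [u,y] - (w + tJy) + [w,y]. \]
The vectors $y$, $u$ and $w$ are isotropic because $\ad m$ is skew, and so is $[u,y]$ by (\ref{isom}). Since $[w,y](o) = -(w,Jy)$, we get
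\[ s(B,B) - B(o)^2 - s^2 = s([w,y],[w,y]) - [w,y](o)^2 . \]
Write $w = Jy'$ and $Y = y + y'$. The brackets $[y,Jy]$ and $[y',Jy']$ vanish, as $\pm1$ is not an eigenvalue of $\ad m$. Hence $[Y,JY] = -2[w,y]$, and the right-hand side is zero by Lemma \ref{rankone}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{inhom}]
Consider Piatetski-Shapiro's nonsymmetric domain, which consists of the pairs $(Z,w)$ of a complex symmetric $2\times2$ matrix and a complex number with
\[ Y = {\rm Im}\,Z - \begin{pmatrix} |w|^2 & 0 \\ 0 & 0\end{pmatrix} > 0 . \]
The K\"ahler potential $-\log\det Y$ defines an irreducible metric. It is invariant under the real translations of $Z$, the maps $(z_{11},w) \mapsto (z_{11} + 2i\bar aw + i|a|^2, w+a)$, and the maps $(Z,w) \mapsto (TZT^t,t_{11}w)$ with $T$ real upper triangular. These act transitively.

Up to constant factors, the real translation in $z_{22}$ has the potential $A = y_{11}/\det Y$ and squared length $A^2$. So the level sets of $A$ are complete and have isometric Reeb flow. The invariant volume density is $y_{22}(\det Y)^{-4}$, so the Laplacian of $A$ is proportional to $4A - 1/y_{22}$. Since $y_{22} = 1/A + y_{12}^2/y_{11}$, the mean curvature of a level set is not constant.
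\end{proof}

\section{The Codazzi equation and its consequences}

Now $\bar M$ is again arbitrary, and $M$ is a connected real hypersurface with isometric Reeb flow. Passing to a double covering, we assume that $N$ is globally defined. Let $\eta = g(\xi,\cdot)$, let $\cC = \ker\eta$ be the maximal complex subbundle of $TM$, and let $S = -\nabla N$ be the shape operator. The Reeb flow is isometric if and only if $S\xi = \alpha\xi$ for a function $\alpha$ and $S$ commutes with $J$ on $\cC$ \cite{BS2}. We extend $S$ to a Hermitian endomorphism of $T\bar M|_M$ by $SN = \alpha N$. For $Y,Z \in TM$ we then have $\nabla_Y\xi = JSY$ and $d\eta(Y,Z) = 2g(JSY,Z)$. We put
\[ \nu = \langle\cdot,N\rangle, \qquad P = \nu(\cdot)N, \qquad \kappa = d\alpha(\xi). \]

For $Y \in TM$ consider the skew-Hermitian endomorphism $\Theta(Y) = \nabla_Y(JS) - R(Y,\xi)$. The Codazzi equation says that $\Theta(Y)Z = \Theta(Z)Y$ for $Y,Z \in TM$. Hence $g(\Theta(Y)Z,W) = 0$ on $TM$, being symmetric in $Y,Z$ and skew in $Z,W$. As $\Theta(Y)$ commutes with $J$, only the component $g(\Theta(\xi)\xi,N) = \kappa$ survives. Thus
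\begin{equation} \label{codazzi}
\nabla_Y(JS) = R(Y,\xi) + \kappa\eta(Y)JP .
\end{equation}
For $Y \in \cC$ this reads $\nabla_YS = \cR(Y,N) + \cR(N,Y)$. Differentiating $SN = \alpha N$ gives
\[ \cR(Y,N)N + \cR(N,Y)N = (S^2 - \alpha S)Y + d\alpha(Y)N . \]
We separate the parts which are linear and antilinear in $Y$. It follows that $\cR(Y,Z;N,N) = 0$ for $Y,Z \in \cC$, so there is a unique complex linear form $L$ with
\begin{equation} \label{L}
4\cR(Y,Z;N,N) = \nu(Y)L(Z) + \nu(Z)L(Y)
\end{equation}
for all $Y,Z$. Since $L(N)$ is real, we also get
\begin{gather}
d\alpha = \tfrac12\re L + \kappa\eta \quad \mbox{on } TM, \label{dalpha} \\
\cR(Y,N;Y,N) = |SY|^2 - \alpha\langle SY,Y\rangle \qquad (Y \in \cC). \label{riccati}
\end{gather}
These three identities appear in real notation in \cite[Section 2]{BS3}.

For a tensor field $\Omega$ on $\bar M$ we put $\cL\Omega = \nabla_\xi\Omega - (JS)\cdot\Omega$ along $M$, where the dot denotes the action as a derivation. Taking the exterior covariant derivative of (\ref{codazzi}) and using the second Bianchi identity, we find $\cL R = d^\nabla(\kappa\eta JP)$ on $TM \times TM$. In particular,
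\begin{equation} \label{LR}
(\cL R)(Y,Z) = \kappa\,d\eta(Y,Z)JP \qquad (Y,Z \in \cC).
\end{equation}
The next lemma uses Kostant's description of Killing fields as parallel sections \cite{K}.

\begin{lm} \label{extend}
If $\kappa = 0$, there is a Killing potential $A$ with $A = 0$ and $\grad A = N$ on $M$.
\end{lm}

\begin{proof}
We show by induction that $U_m = \cL\nabla^mR$ vanishes. We know that $U_0(Y,Z) = 0$ for $Y,Z \in TM$. For $m \geq 1$, equation (\ref{codazzi}) gives $U_m(Y,\ldots) = \nabla_YU_{m-1} = 0$ for $Y \in TM$. By the Ricci identities and the induction hypothesis, $U_m$ is symmetric in its first $m$ arguments. So $U_m = (N^\flat)^{\otimes m}\otimes W$, where $W$ is an algebraic K\"ahler curvature tensor, and the second Bianchi identity gives $W(Y,Z) = 0$ for $Y,Z \in TM$. For any $m$, such a tensor $W$ is a multiple of $(N^\flat\wedge\eta)^{\otimes2}$. Its scalar curvature vanishes because that of $\bar M$ is constant. Hence $U_m = 0$.

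By Nomizu's theorem \cite{N}, on a simply connected analytic manifold a vector and a skew endomorphism which annihilate all $\nabla^mR$ in this sense form the $1$-jet of a global Killing field. So there is a Killing field $X$ with $X = \xi$ and $\nabla X = JS$ at one point, and $X$ is holomorphic. The pairs $(X,\nabla X)$ and $(\xi,JS)$ satisfy the same linear differential equation along curves in $M$, and so they agree on $M$. We choose $A$ with $X_A = -X$.
\end{proof}

\begin{lm} \label{leviflat}
If $S|_\cC = 0$ and $L \in \CC\nu$, then $\CC N$ is the restriction of a parallel complex line field on $\bar M$. Thus $M$ is as in case {\rm (1)} of Theorem \ref{main}.
\end{lm}

\begin{proof}
The projection $P$ is parallel along $M$, so it commutes with $R(Y,Z)$ for $Y,Z \in TM$. As $L \in \CC\nu$, it also commutes with $R(N,\xi)$. Hence $R$ splits according to $\CC N \oplus \cC$.

The distribution $\cC$ is integrable, its leaves are totally geodesic, and $N$ is parallel along them. For $B \in \fr g$, the tangential part of $X_B$ is a Killing field of a leaf. The function $\nu(X_B)$ on the leaf has Hessian $\nu(R(Y,X_B)Z) = 0$. So every $\nabla X_B$ preserves $\CC N \oplus \cC_0$ at a given point, where $\cC_0$ is the local Euclidean de Rham factor of the leaf. A subspace preserved by all $\nabla X_B$ extends to a parallel distribution, and so $\CC N \oplus \cC_0$ is tangent to a factor of $\bar M$.

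If this factor is flat, we are done. Otherwise $\CC N$ is the image of its Ricci operator, and so $P$ extends to a $G$-invariant tensor field. We have $\nabla_YP = 0$ for $Y \in TM$. Since the Ricci form is closed, also $\nabla_NP = 0$. Thus $P$ is parallel.
\end{proof}

\begin{lm} \label{product}
Suppose that $\bar M = \bar M_1 \times \bar M_2$, and that $\kappa$ and both components $N_1,N_2$ of $N$ vanish nowhere. Then $L = 0$.
\end{lm}

\begin{proof}
By (\ref{L}) there is a function $c$ with $L = c\nu$ on $T\bar M_1$ and $L = -c\nu$ on $T\bar M_2$. Then $N_1/|N_1|$ is a critical point of the holomorphic sectional curvature of $\bar M_1$, with critical value $c$. There are only finitely many critical values, so $c$ is constant.

Now (\ref{dalpha}) reads $d\alpha = c\,g(N_1,\cdot) + \kappa\eta$. Taking the exterior derivative gives $2\kappa JS = -c[S,P_1]$ on $\cC$, where $P_1$ is the compression to $\cC$ of the projection onto $T\bar M_1$. Multiplying by $JS$ and taking the trace yields $S|_\cC = 0$. Hence $R(Y,Z)N = 0$ for $Y,Z \in \cC$. Since $\cC$ projects onto $T\bar M_1$, this implies $c = 0$.
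\end{proof}

\section{Extending the Reeb vector field}

We will now determine the form $L$ in irreducible spaces, beginning with the compact ones. Let $\cR^{(m)}$ be the part of $\nabla^m\cR$ which is complex linear in the $m$ directions of differentiation.

\begin{lm} \label{flag}
Let $\bar M$ be a flag manifold. Then $L = c\nu$ for a constant $c>0$, and $\cR^{(m)}(\ldots;N,N) = 0$ for all $m \geq 1$.
\end{lm}

\begin{proof}
We first claim that $\cR^{(m)}(Y_1,\ldots,Y_{m+2};N,N) = 0$ if all $Y_j$ lie in $\cC$. For $m = 0$ this is (\ref{L}). If we differentiate in a direction $W \in \cC$, the terms which come from $\nabla_WN = -SW$ and from $\nu(\nabla_WY_j) = \langle Y_j,SW\rangle$ are antilinear in $W$. So the claim follows by induction.

Fix $p \in M$. Calabi's diastasis \cite{C} at $p$ has the form
\[ \Phi(z,\bar w) = \sum_j a_j\log\langle v_j(z),v_j(w)\rangle, \qquad a_j>0 . \]
Here the $v_j$ are holomorphic lifts of the maps to the projective spaces of the relevant fundamental representations, normalized by $\langle v_j(z),v_j(p)\rangle = 1$. They are defined on the big cell. Its complement is a union of distinct irreducible divisors $D_j$, and $v_j$ has a simple pole along $D_j$ and no other pole. The normal coordinates $\partial_{\bar w}\Phi(z,\bar p)$ identify the big cell algebraically with $T_p\bar M$. Indeed, this is the isomorphism $n \mapsto {\rm Ad}(n)x_0 - x_0$ from a unipotent radical onto its Lie algebra, where $x_0$ defines the K\"ahler form.

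In these coordinates we put $w = tN$ and differentiate once and twice with respect to $\bar t$ at $0$. This gives the polynomials
\[ \nu = \sum_j a_jf_j, \qquad \chi = \sum_j a_j(g_j - f_j^2), \]
where $f_j = \langle v_j(z),\dot v_j\rangle$ and $g_j = \langle v_j(z),\ddot v_j\rangle$. The homogeneous terms of $\chi$ are nonzero multiples of the $\cR^{(m)}(z,\ldots,z;N,N)$, $m \geq 0$. By the claim, $\chi = \nu\ell$ for a polynomial $\ell$ with $\ell(0) = 0$.

Let $I$ be the set of $j$ with $\dot v_j \neq 0$. If $j \notin I$, then $N$ is tangent to the fibre of $[v_j]$. This fibre is totally geodesic, being a fixed component of a torus. Hence $f_j = g_j = 0$. The zero divisor of $\nu$ is linearly equivalent to $\sum_{l \in I}D_l$ and so does not contain $D_j$. Therefore $\ell$ is regular along $D_j$. If $j \in I$, then $f_j$ has a simple pole along $D_j$, and $\ell + f_j$ is regular there. By compactness, $\ell = -\sum_{j \in I}f_j$.

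We now put $z = tN$ and compare the coefficients of $t^2$ in $\chi = \nu\ell$. This gives
\[ \frac12\sum_j a_j|\ddot v_j|^2 + \sum_{j \neq l}a_j|\dot v_j|^2|\dot v_l|^2 = 0 . \]
So $I$ has a single element $j$, and $\chi = -\nu^2/a_j$. This proves the assertion at $p$. As $c$ takes only finitely many values, it is constant.
\end{proof}

Next, let $\bar M$ be irreducible, noncompact and not flat. Every nonempty open subset of $M$ contains a smaller one with the following property: for each $k$, the fields of $\fr i_k$ are either tangent to $M$ everywhere, or they are not all tangent to $M$ on any open subset. We replace $M$ by such a set and call $k$ \emph{inactive} or \emph{active} accordingly. By Lemma \ref{transitive} some index is active.

For a $k$-positive point $p$ we put $\tilde M = \{\tau \in G \mid \tau(p) \in M\}$ and use $\tau$ to transport $\Delta$, $e$, $\cE$, $T^\odd$ and $T^0$ to $\tau(p)$. In this way $\nu(e)$ becomes a function on $\tilde M$. The left-invariant vector fields on $G$ given by $\fr d_k \oplus \fr g^k_\odd$ project onto $\cE$.

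\begin{lm} \label{active}
There is a constant $c<0$ such that the following holds for every active $k$ and every $k$-positive point. The function $\nu(e)$ is nonzero on a dense subset of $\tilde M$, the disc $\Delta$ has curvature $c$, and $\re(L - c\nu)$ vanishes on the fields of $\fr i_k$.
\end{lm}

\begin{proof}
Let $c_k$ be the curvature of $\Delta$. Suppose that $\nu(e) = 0$ on an open subset of $\tilde M$. Then the corresponding discs lie locally in $M$. They are totally geodesic, so $\langle Se,e\rangle = 0$. From (\ref{riccati}) and Lemma \ref{curv} we get
\[ |Se|^2 = \frac{c_k}4|N_\odd|^2, \]
where $N_\odd$ is the $T^\odd$-component of $N$. As $c_k<0$, we have $N \perp \cE$. So the left-invariant fields of $\fr d_k \oplus \fr g^k_\odd$ are tangent to $\tilde M$ on this subset, and so are their brackets. This is impossible for an active $k$.

Where $\nu(e) \neq 0$, equations (\ref{spaceform}) and (\ref{L}) give $L = c_k\nu$ on $\cE$. Choose $B \in \fr g$ with $X_B = \xi$ at the point under consideration. Then $\cL R = \Gamma\cdot R$ with the skew-Hermitian endomorphism $\Gamma = \nabla X_B - JS$. Let $\cR'$ be the difference between $\cR$ and the tensor of constant holomorphic curvature $c_k$, so that $\Gamma\cdot\cR = \Gamma\cdot\cR'$. By (\ref{spaceform}) the symmetric products of $e$ with vectors in $\cE$ lie in the kernel of $\cR'$. Hence $(\Gamma\cdot\cR)(e,Y;e,Z) = 0$ for $Y,Z \in \cE$. Evaluating (\ref{LR}) on $e$ now gives
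\[ \kappa\,d\eta(Y,Z) = 0 \qquad (Y,Z \in \cE\cap\cC). \]

We add suitable combinations of $H_k$ and $E_k$ to the left-invariant fields of $\fr g^k_\odd$ so that they project into $\cE\cap\cC$. By (\ref{dalpha}) the resulting fields on $\tilde M$ annihilate $\alpha$, and so do their brackets. By the last equation, $\kappa\eta$ vanishes on these brackets. Hence $\re L$ and $\re\nu$ both vanish on them. Modulo $\fr d_k \oplus \fr g^k_\odd$, the brackets span $[\fr g^k_\odd,\fr g^k_\odd]$. Therefore $\re(L - c_k\nu) = 0$ on $\fr i_k$. Since $k$ is active, this also shows that $c_k$ does not depend on the $k$-positive point.

It remains to prove that $c_j = c_k$ for active indices $j<k$. If $n_{jk} = 0$, we use a point which is both $j$-positive and $k$-positive. The two odd subspaces are then orthogonal, and the last statement of Lemma \ref{curv}, applied to both indices, gives $\cR(e_j,e_k;N,N) = 0$. By (\ref{L}) this means $(c_j + c_k)\nu(e_j)\nu(e_k) = 0$, which is impossible. Thus $n_{jk}>0$.

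Suppose that $c_j \neq c_k$. Then the ideal $\fr i_j \cap \fr i_k$ is tangent to $M$. It contains a nonzero $Y \in \fr s_{(\ep_j-\ep_k)/2}$ and $Y' = [Y,E_k]$. The element $Y + iY'$ is an eigenvector of $\ad Z_k$ with eigenvalue $-1/2$, so its field $V$ vanishes at a $k$-positive point. There $\nabla V$ maps $T^0$ to $0$, $T^\odd$ into $T^0$, and $X_{E_k}$ to $-X_{Y'} \neq 0$, which lies in $T^\odd$. We transport $V$ by $\tau \in \tilde M$. A Killing field $X$ which is tangent to $M$ satisfies $\nabla_NX = -SX$ on $M$. Hence $\nabla_NV = -SV = 0$ at the zero of $V$, which forces $\nu(e) = 0$. This contradicts the first part of the proof.
\end{proof}

\begin{prop} \label{killing}
Let $\bar M$ be any simply connected homogeneous K\"ahler manifold. Either $M$ is as in case {\rm (1)} of Theorem \ref{main}, or there is a Killing potential $A$ with $A = 0$ and $\grad A = N$ on $M$.
\end{prop}

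\begin{proof}
We first prove, by induction on $\dim\bar M$, that $L \in \CC\nu$ wherever $\kappa \neq 0$. It suffices to do this on a dense subset. Suppose that $\bar M'$ is a proper totally geodesic homogeneous complex submanifold, and that $N$ is tangent to $\bar M'$ along $M \cap \bar M'$. Then $M \cap \bar M'$ has isometric Reeb flow in $\bar M'$, with the same $\kappa$. Its form $L$ is the restriction of that of $M$, which vanishes on the normal space of $\bar M'$. So the induction hypothesis applies at the points of $M \cap \bar M'$.

If $\bar M$ is flat, then $L = 0$. If $\bar M$ is reducible, we use either the preceding remark or Lemma \ref{product}. If $\bar M$ is irreducible and compact, we use Lemma \ref{flag}. Otherwise, if all indices are active, then $L = c\nu$ by Lemmas \ref{active} and \ref{transitive}. If $k$ is inactive, then $N \in T^0$ on all of $\tilde M$, and the remark applies to the translates of the orbit of $\fr z_k$. This completes the induction.

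On the open set $M_0 = \{\kappa \neq 0\}$, equation (\ref{dalpha}) now gives $d\alpha = \kappa\eta$. Hence $d\eta = 0$ on $\cC$, that is, $S|_\cC = 0$. If $M_0$ is empty, we apply Lemma \ref{extend}. Otherwise we claim that $S|_\cC = 0$ on all of $M$.

If not, there is a component $M'$ of $M \setminus \overline{M_0}$ on which $S|_\cC$ is not identically zero. By Lemma \ref{extend}, $M'$ lies in an analytic hypersurface $A^{-1}(0)$. At a boundary point of $M'$, this hypersurface is regular and has contact of infinite order with $M$, and $S|_\cC$ vanishes to infinite order. By analyticity $S|_\cC = 0$ on $M'$, which is a contradiction. So $\CC N$ is parallel along $M$, and Lemma \ref{leviflat}, applied to a component of $M_0$, finishes the proof.
\end{proof}

\begin{prop} \label{quadratic}
Let $\bar M$ be flat or irreducible, and let $A$ be a Killing potential such that $|\grad A|$ is a nonzero constant on an open piece $M$ of a level set. Then $A$ is quadratic. The constant $c$ is zero, positive or negative according as $\bar M$ is flat, compact, or neither.
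\end{prop}

\begin{proof}
We may assume that $A = 0$ and $\grad A = N$ on $M$. Since $\xi = -X_A$, we have $\kappa = 0$. We claim that $L = c\nu$ with $c$ as stated, after shrinking $M$. This is clear in the flat case, and it is Lemma \ref{flag} in the compact case. In the remaining case it follows from Lemmas \ref{active} and \ref{transitive}. Indeed, for inactive $k$ the fields of $\fr i_k$ preserve $M$ and $\alpha$, so that $\re\nu$ and $\re L$ vanish on them. By (\ref{dalpha}), $\alpha$ is constant. As $\Hess A = -S$ along $M$, the analytic function
\[ f = |\grad A|^2 + cA^2 + 2\alpha A - 1 \]
vanishes on $M$ together with its differential. We show that $f = 0$.

In the flat case $f$ is a Killing potential by (\ref{hess}), and $X_f$ vanishes on a hypersurface. So $f = 0$.

In the compact case, (\ref{hess}) and Lemma \ref{flag} show that all purely holomorphic derivatives of $f$ vanish along $M$. So the analytic continuation $f(z,\bar w)$ vanishes for $w \in M$, and hence for all $w$.

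In the remaining case let $k$ be active. By (\ref{hess}) and (\ref{spaceform}), $f$ restricts to a Killing potential on every translate of a disc through a $k$-positive point. If the disc is transversal to $M$, this potential has a curve of zeros which are critical points, and so it vanishes. By Lemma \ref{active} such discs cover an open set.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first determine the quadratic potentials on flat and on irreducible spaces of complex dimension at least two.

If $\bar M$ is flat, we write $\grad A = hz + b$ with $h$ Hermitian. Differentiating $|\grad A|^2 = 2aA + {\rm const}$ gives $h^2 = ah$ and $hb = ab$. So either $A$ is affine, or $A$ is an affine function of the squared distance from a complex affine subspace. This leads to cases (1) and (2).

If $\bar M$ is irreducible and compact, then $G$ is simple and $\bar M$ is the adjoint orbit of an element $x_0$. We may assume that $x_0$ and $X_A$ lie in the same maximal abelian subalgebra. Let $\beta$ be a root with $\langle x_0,\beta^\vee\rangle \neq 0$. There is an element $w$ of the Weyl group such that $w\beta$ does not vanish on $X_A$. The root $w\beta$ defines a round complex sphere through $wx_0$, whose area is proportional to $|\langle x_0,\beta^\vee\rangle|$. The field $X_A$ is tangent to this sphere and not identically zero on it, so the sphere has curvature $c$.

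Thus $|\langle x_0,\beta^\vee\rangle|$ takes only one nonzero value, and $x_0$ is a multiple of a minuscule weight. The orbits of minuscule weights are Hermitian symmetric spaces. By \cite[Theorem 1.1]{BS3}, the hypersurfaces with isometric Reeb flow in the irreducible Hermitian symmetric spaces of compact type are exactly the open parts of the tubes in (3).

\begin{prop} \label{normalform}
Let $\bar M$ be irreducible and noncompact, of complex dimension at least two. Up to an isometry and a substitution $A \mapsto aA+b$, every quadratic potential is either $E_k$ with $k$ admissible or one of the potentials {\rm (I)}, {\rm (II)} of Proposition \ref{examples}.
\end{prop}

\begin{proof}
By Proposition \ref{quadratic} we may assume that
\begin{equation} \label{eq}
s|\grad A|^2 = A^2 - d
\end{equation}
with $s>0$. If $d<0$, Lemma \ref{convex}, applied to $\pm A$, shows that the level sets satisfy $S|_\cC = 0$. By Lemma \ref{leviflat} this contradicts irreducibility. So we may assume $d = 0$ or $d = s^2$. A solution of (\ref{eq}) with $d = 0$ which has a zero vanishes identically. Hence we may assume $A>0$ in both cases. If $d = s^2$, the gradient lines lead to a minimum with value $s$, and there $\Hess A$ is an orthogonal projection.

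By Lemma \ref{convex}, $A$ is convex. So it is plurisubharmonic and thus constant on the compact flag manifolds. Along a line $\exp(tX_Y)p$ with $Y \in \fr f$, both $A$ and $|\grad A|^2$ are polynomials in $t$ of degree at most two. By (\ref{eq}) $A$ is affine in $t$, and hence constant because it is positive. So $A$ is basic.

Let $\cO \subset \fr g$ be the $G$-orbit of $A$. All elements of its closure are nonnegative, basic and satisfy (\ref{eq}). For $B \in \cO$ let $B_\beta$ be the root components, $B^j_t$ the component in $\fr g^j_t$, and $p_j$ the coefficient of $E_j$. We evaluate (\ref{eq}) at $o$ for $e^{\ad H}B$, $H \in \fr a$, and compare coefficients. We have $(B^j_{\pm1},B^j_0) = 0$ by the product structure in Section 3. So we get
\begin{gather}
s|B^j_{\pm1/2}|^2 = 2B^j_{\pm1}(o)B^j_0(o), \label{half} \\
s|B_{(\ep_j+\ep_l)/2}|^2 = 2s_js_lp_jp_l \qquad (j \neq l). \label{top}
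\end{gather}
In particular, $B^j_{\pm1} = 0$ implies $B^j_{\pm1/2} = 0$.

Let $I$ be the set of $j$ for which $p_j$ is not identically zero on $\cO$. If $j \notin I$, then also $B^j_{-1} = 0$ on $\cO$, by the Weyl reflection of $\fr d_j$. So $H_j$, and hence $\fr i_j$, commutes with $\cO$. By Lemma \ref{transitive}, $I$ is not empty. If $j \in I$, then $e^{-t}e^{t\ad H_j}B$ converges to $p_jE_j$ as $t \to \infty$. So $E_j$ lies in the ideal spanned by $\cO$, is basic, and satisfies $s|\grad E_j|^2 = E_j^2$. By Proposition \ref{examples}, $j$ is admissible and $s_j = s$. Let $k$ be the largest element of $I$.

\emph{Case 1: $\fr g_{-\ep_k} \neq 0$.} The ideal spanned by $\cO$ contains $\fr d_k$ and $\fr g^k_\odd$, and it commutes with $H_l$ for $l>k$. Hence $n_{kl} = 0$ for $l>k$. Choose $B \in \cO$ with $p_k \neq 0$. Since $\ad E_k$ maps $\fr g^k_{-1/2}$ onto $\fr g^k_{1/2}$, we can conjugate $B$ so that $B^k_{1/2} = 0$. By (\ref{half}), $B^k_0(o) = 0$ and $B^k_{-1/2} = 0$. So $B = B' + A'$ with $B' \in \fr d_k$, $A' \in \fr z_k$ and $A'(o) = 0$.

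On $\Delta_k \times \bar M'$ the two summands are functions on the two factors, and their gradients are tangent to this submanifold. By (\ref{eq}) the product $B'A'$ is a sum of functions on the two factors. Therefore $A'$ and its gradient vanish on $\bar M'$. For $j \neq k$ we have $\Delta_j \subset \bar M'$, so $B^j_{\pm1} = 0$ and hence $[H_j,B] = 0$. Thus $A' \in \fr m$. The same argument applies to the conjugates of $B$ under $\exp\fr z_k$. So $A'$ commutes with every root vector in $\fr z_k$.

On $\Delta_k$ the function $B'$ is positive and satisfies (\ref{eq}). Conjugating by $\exp\fr d_k$, we may assume that $B'$ is a multiple of $E_k$ if $d = 0$, and that $B' = \rho_k$ if $d = s^2$. If $d = 0$, then $A'$ lies in the closure of $\cO$ and vanishes at $o$, so $A' = 0$. If $d = s^2$, then $\nabla X_B = J\Hess B$ is diagonalizable at $o$ with eigenvalues in $\{0,i\}$. The element $\rho_k$ differs from $-iZ_k$ by an element of $Z_k$-weight $-1$. So on the odd part of $T_{\pi(o)}D$ the map $\nabla X_{\rho_k}$ induces multiplication by $i/2$. Hence $(2\ad A')^2 = -1$ on $\fr s \cap \fr g^k_\odd$, and $B$ is of kind (II).

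\emph{Case 2: $\fr g_{-\ep_k} = 0$.} By (\ref{half}), $\ad H_k$ has no negative eigenvalue on the ideal spanned by $\cO$. For $j \in I$ with $j<k$, equation (\ref{top}) gives $n_{jk}>0$. So this ideal does not contain $H_j$, and hence $\fr g_{-\ep_j} = 0$. It follows that no $\ad H_j$ has a negative eigenvalue on the ideal. Every $B \in \cO$ therefore has the form
\[ B = B_{(0)} + B_{(1/2)} + B_{(1)}, \]
where the summands are eigenvectors of $\ad(H_1 + \ldots + H_r)$ and $B_{(0)} \in \fr g_0$.

Since $B$ is positive on each $\Delta_j$, the element $B_{(0)}$ has no $H_j$-component and so lies in every $\fr z_j$. By (\ref{vertical}) its field is tangent to the fibre at $o$. But $B_{(0)}$ lies in the closure of $\cO$ and so is basic. Hence $B_{(0)} \in \fr m$ and $B_{(0)}(o) = \sqrt d$. Comparing coefficients in (\ref{eq}) once more gives
\[ s|B_{(1/2)}|^2 = 2\sqrt d\,B_{(1)}(o), \qquad s|B_{(1)}|^2 = B_{(1)}(o)^2 . \]

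If $d = 0$, then $B = B_{(1)}$. We choose $B$ with $p_k \neq 0$ and conjugate by $\bigoplus_{j<k}\fr s_{(\ep_j-\ep_k)/2}$ so that all $B_{(\ep_j+\ep_k)/2}$ vanish. By (\ref{top}) we get $B = p_kE_k$.

If $d = s^2$, we choose $B$ with a minimum at $o$. Then $B_{(1)}(o) = 0$ and so $B \in \fr m$. On $\fr s$ we have $\ad B = -J\Hess B$, where $\Hess B$ is a projection. As $\ad B$ preserves each root space, it vanishes on those which are totally real. So it equals $-J$ on a nonzero subspace $\bigoplus\fr w_j$ with $\fr w_j \subset \fr s_{\ep_j/2}$, and it vanishes on the orthogonal complement.

Let $l$ be the largest index with $\fr w_l \neq 0$. The description of the orbit in the proof of Proposition \ref{examples} shows that $l \in I$, so $l$ is admissible, and that the identity in Lemma \ref{rankone} holds. Thus $\dim\fr w_j = n_{jl}$ if $j<l$ and $\fr w_j \neq 0$. If $\fr w_j = 0$, then $n_{jl} = 0$ by (\ref{isom}). So $B$ is of kind (I).
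\end{proof}

We can now complete the proof. Let $M$ have isometric Reeb flow and suppose that it is not as in case (1). By Proposition \ref{killing} there is a Killing potential $A$ with $A = 0$ and $|\grad A| = 1$ on $M$. We decompose $\bar M$ into its Euclidean factor and its irreducible factors. Then $A = A_1 + \ldots + A_m$, where the $A_j$ are nonconstant Killing potentials on distinct factors. All their gradients are nonzero at a generic point of $M$. Fixing the coordinates in the other factors, we see that $|\grad A_j|$ is constant on a piece of a level set of $A_j$. By Proposition \ref{quadratic}, $|\grad A_j|^2 = Q_j(A_j)$ with $Q_j(t) = -c_jt^2 + \ldots$.

If $m = 1$, the results above show that $M$ is an open part of one of the hypersurfaces in (1)--(5). If $m \geq 2$, then
\[ Q_1(t_1) + \ldots + Q_m(t_m) = 1 \quad \mbox{whenever} \quad t_1 + \ldots + t_m = 0 . \]
This gives $c_j + c_l = 0$ for all $j \neq l$. Only the Euclidean factor can have $c_j = 0$. Hence $m = 2$, one factor is compact and the other is not, and $c_1 = -c_2$. We add opposite constants to $A_1$ and $A_2$ so that $Q_1$ has no linear term. Then $Q_2$ has none either, and $M$ is as in case (6).

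Conversely, the Reeb flow in case (1) is isometric, since it moves the curve by arc length. The tubes in (3) have isometric Reeb flow by \cite{BS3}. In all other cases the hypersurface is a level set of a Killing potential $A$ on which $|X_A|$ is a nonzero constant, by Proposition \ref{examples} or by definition. So $\xi$ is a constant multiple of $X_A$. This proves Theorem \ref{main}.

\end{document}
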